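\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\tE}{\widetilde E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{It\^o formula with cancellation in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The It\^o formula of Flandoli, Russo and Zanco, in which the time derivative
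and the unbounded drift compensate each other, is extended to every separable
Banach space when the filtration is Brownian, and to every filtration when the
space has the approximation property or is UMD. Compactness of the trajectories
is replaced by an integrability condition. The unrestricted statement is false:
we construct a reflexive space and a filtration for which even the ordinary
It\^o formula fails, for a quadratic form and a one-dimensional noise.
Applications to path-dependent functionals and Kolmogorov equations are given.
\end{abstract}

\section{Introduction}

Let $X$ be a mild solution of
\begin{equation}\label{eq:sde}
dX(t)=AX(t)\,dt+B(t)\,dt+C(t)\,dW(t),
\end{equation}
where $A$ generates a strongly continuous semigroup. The formal differential of
$F(t,X(t))$ contains the two terms
\[
\frac{\partial F}{\partial t}(t,X(t)),\qquad \langle AX(t),DF(t,X(t))\rangle .
\]
In hyperbolic and path-dependent problems neither of them is defined, because
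$X(t)$ is not in the domain of $A$. Flandoli, Russo and Zanco \cite{FRZ}
observed that their sum often has a continuous extension $G$, and proved an
It\^o formula with $G$ in its place. They did so in Hilbert spaces, and in
product Banach spaces $H_1\times E_2$ which are embedded in a Hilbert space,
carry smoothing operators commuting with $A$, and have the noise confined to the
Hilbert factor $H_1$. In both cases the trajectories of $X$ must be relatively
compact.

All the terms of their formula make sense in any Banach space, once stochastic
integrals are defined by testing against linear functionals. One would therefore
like the formula to hold in every separable Banach space, for every filtration,
and without conditions on the trajectories. We investigate how much of this is
true.

On the positive side, \emph{no assumption on the Banach space is needed if the
filtration is Brownian}. This covers all probabilistically strong solutions of
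stochastic evolution equations. For a general filtration it is enough that the
space has the approximation property or is UMD. The product structure, the
surrounding Hilbert space and the smoothing operators disappear. Compactness is
replaced by a domination condition, which allows unbounded trajectories.

On the negative side, \emph{the formula can fail if neither the space nor the
filtration is restricted}, already for $A=0$. We construct a bounded continuous
martingale $M=\int C\,dW$ in a reflexive space, with $W$ a real Brownian motion,
and a continuous quadratic form $F$, such that both integrands in It\^o formula
vanish while $F(M(1))-F(M(0))=1$. We also show that the domination condition
cannot be dropped, even in Hilbert spaces.

For $A=0$, It\^o formula is known in spaces of martingale type $2$ and in UMD
spaces; see \cite{BNVW} and the references there. In general Banach spaces, the
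formulae of \cite{DGR,Hirai} assume the existence of a suitable quadratic
variation. Mamporia treated Wiener processes in arbitrary separable spaces
\cite{Mam00}, and later proposed an extension to It\^o processes by means of
generalized random processes \cite{Mam15}; we do not use that work, and our
counterexample shows that for the processes considered here some restriction is
unavoidable. For mild solutions we refer to \cite{AGMRS} and to the mild It\^o
formula of \cite{DJR}, extended to UMD spaces of type $2$ in \cite{CJKP}.
Recently Veraar and van Winden \cite{VvW} proved that stochastic convolutions in
Hilbert spaces can be unbounded, so compactness is a real restriction there too.
To our knowledge, the result for Brownian filtrations and the counterexample are
new even when $A=0$.

Section~\ref{sec:ito} contains the formula and its proof, and
Section~\ref{sec:counter} the counterexamples. Sections~\ref{sec:path}
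and~\ref{sec:kolm} treat path-dependent functionals and Kolmogorov equations.

\section{An It\^o formula in Banach spaces}\label{sec:ito}

Let $E$ be a real separable Banach space and $A$ the generator of a strongly
continuous semigroup $e^{tA}$ in $E$. Let $\bF=(\cF_t)_{t\le T}$ be a filtration
satisfying the usual conditions and $W$ a cylindrical $\bF$-Wiener process in a
separable Hilbert space $U$. We fix an orthonormal basis $(e_j)$ of $U$ and
write $\pi_k$ for the projection onto the span of $e_1,\dots,e_k$, identified
with $\R^k$.

We denote by $\gamma(U,E)$ the space of $\gamma$-radonifying operators, with
norm $\|C\|_\gamma^2=\bE|\sum_j\gamma_jCe_j|^2$, where the $\gamma_j$ are
independent standard Gaussian variables. If $E$ is a Hilbert space this is the
Hilbert--Schmidt norm. Recall from \cite[Chapter 9]{HNVW} that
$\|C\|\le\|C\|_\gamma$, that $\|PCK\|_\gamma\le\|P\|\|C\|_\gamma\|K\|$, that
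$C\pi_k\to C$, and that $\rho\mapsto e^{\rho A}C$ is continuous in
$\gamma(U,E)$. For a bounded bilinear form $b$ on $E$ set
$\Tr_Cb=\sum_jb(Ce_j,Ce_j)$. Since this is the mean of
$b(\sum\gamma_jCe_j,\sum\gamma_jCe_j)$,
\begin{equation}\label{eq:trace}
|\Tr_Cb-\Tr_{C'}b|\le\|b\|\,\|C-C'\|_\gamma\,(\|C\|_\gamma+\|C'\|_\gamma).
\end{equation}

Let $X^0$ be an $\cF_0$-measurable random vector in $E$. Let $B$ and $C$ be
progressively measurable, with values in $E$ and $\gamma(U,E)$, and with
$\int_0^T(|B|+\|C\|_\gamma^2)\,ds<\infty$ a.s. We write $M=\int_0^\cdot C\,dW$ if
$M$ is a continuous adapted process in $E$ such that
\[
\langle M(t),x^*\rangle=\int_0^t\langle C(s)^*x^*,dW(s)\rangle
\qquad\text{for all }x^*\in E^*.
\]
Following \cite{DJR}, we call a progressively measurable process $X$ in $E$ a
\emph{mild It\^o process} if, for every $t\le T$, the continuous process
\begin{equation}\label{eq:Y}
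Y^t(r)=e^{tA}X^0+\int_0^re^{(t-s)A}B(s)\,ds+\int_0^re^{(t-s)A}C(s)\,dW(s),
\qquad r\le t,
\end{equation}
exists in this sense and $X(t)=Y^t(t)$ a.s. Testing against functionals gives
$Y^t(r)=e^{(t-r)A}X(r)$ a.s. In a Hilbert space such an $X$ exists for all $X^0$,
$B$, $C$. In any Banach space, a continuous adapted process which satisfies the
mild form of \eqref{eq:sde} against every functional is a mild It\^o process.

We fix a mild It\^o process $X$ and a separable Banach space $\tE$, continuously
embedded in $E$ and possibly equal to it, such that
\begin{itemize}
\item[(I)] $e^{tA}$ restricts to a strongly continuous semigroup in $\tE$, whose
generator we call $\widetilde A$;
\item[(II)] almost surely, $X(s)\in\tE$ for a.e.\ $s$.
\end{itemize}
We say that $(F,G)$ is a \emph{compensated pair} if $F:[0,T]\times E\to\R$ and
its Fr\'echet derivatives $DF$, $D^2F$ in the second variable are continuous,
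$G:[0,T]\times\tE\to\R$ is continuous, and for each $x\in D(\widetilde A)$ the
function $F(\cdot,x)$ is absolutely continuous with
\[
\frac{\partial F}{\partial t}(t,x)+\langle Ax,DF(t,x)\rangle=G(t,x)
\qquad\text{for a.e.\ }t.
\]
For $\Phi\in\{G,DF,D^2F\}$ put
$[\Phi]_\delta(s)=\sup_{0\le\rho\le\delta\wedge(T-s)}\|\Phi(s+\rho,e^{\rho A}X(s))\|$.
The domination condition is:
\begin{itemize}
\item[(III)] almost surely there is $\delta>0$ such that
\[
\int_0^T\Big([G]_\delta+[DF]_\delta|B|
+\big([DF]_\delta^2+[D^2F]_\delta\big)\|C\|_\gamma^2\Big)ds<\infty .
\]
\end{itemize}
It holds if the trajectories of $X$ are relatively compact in $\tE$. It also
holds if they are essentially bounded in $\tE$ and $G$, $DF$, $D^2F$ are bounded
on bounded sets. If these three functions are bounded, it holds for all
trajectories.

\begin{theorem}\label{thm:main}
Let $(F,G)$ be a compensated pair and assume {\rm(I)--(III)}. Suppose that at
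least one of the following holds:
\begin{itemize}
\item[\rm(a)] $\bF$ is Brownian, that is, generated up to null sets by $\cF_0$
and a cylindrical $\bF$-Wiener process (which need not be $W$);
\item[\rm(b)] $E$ has the approximation property;
\item[\rm(c)] $E$ is a UMD space.
\end{itemize}
Then, for every $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:ito}
\begin{aligned}
F(t,X(t))={}&F(0,X^0)+\int_0^tG(s,X(s))\,ds
+\int_0^t\langle C(s)^*DF(s,X(s)),dW(s)\rangle\\
&+\int_0^t\Big(\langle B(s),DF(s,X(s))\rangle
+\tfrac12\Tr_{C(s)}D^2F(s,X(s))\Big)ds .
\end{aligned}
\end{equation}
\end{theorem}

The main step is to approximate an integrand and its integral simultaneously. In
a general Banach space no inequality controls the second by the first, so the
approximation must be chosen with care. Let $\cH$ be the space of progressively
measurable $C$ with $\|C\|_\cH^2=\bE\int_0^T\|C\|_\gamma^2\,ds<\infty$.

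\begin{proposition}\label{prop:approx}
Suppose that $\bF$ is generated by $\cF_0$ and $W$, or that $E$ has the
approximation property. Let $C\in\cH$ and let $M=\int_0^\cdot C\,dW$ be bounded.
Then there are $C_n\in\cH$, each with range in a fixed finite-dimensional
subspace $E_n\subset E$, such that
\[
\|C_n-C\|_\cH\to0,\qquad
\bE\sup_{t\le T}\Big|\int_0^tC_n\,dW-M(t)\Big|^2\to0 .
\]
\end{proposition}

\begin{proof}
The process $M$ is a martingale in $E$, so by Doob's inequality it suffices to
obtain the second convergence at $t=T$. Steps 1--4 treat the first hypothesis.

\emph{Step 1: finite $\sigma$-fields.} Choose a finite $\sigma$-field
$\cA_0\subset\cF_0$, an integer $k$, and a Borel map $q:\R^k\to\R^k$ with finite
range such that $q(g)=\bE[g\,|\,q(g)]$ for a standard Gaussian vector $g$. Put
$\eta^2=\bE|q(g)-g|^2$. For every $k$ we can make $\eta$ arbitrarily small, by
conditioning $g$ on a fine finite partition. Given $n$, let $h=2^{-n}T$,
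$t_i=ih$, $I_i=(t_{i-1},t_i]$ and
\[
g_i=h^{-1/2}\pi_k\big(W(t_i)-W(t_{i-1})\big),\qquad
\cA_i=\cA_0\vee\sigma(q(g_1),\dots,q(g_i)),\qquad \cA=\cA_{2^n}.
\]
By independence, $\bE[f|\cA]=\bE[f|\cA_i]$ if $f$ is $\cF_{t_i}$-measurable.

Let $V$ be a Banach space and $f\in L^2(\Omega,\cF_T;V)$. We claim that
$\|\bE[f|\cA]-f\|_2$ is as small as we wish once $\cA_0$, $k$, $n$ and $1/\eta$
are large enough, the thresholds depending only on $f$ and on the accuracy. By
linearity and density we may take
$f=x1_\Gamma\,\psi(\pi_{k_0}W(s_1),\dots,\pi_{k_0}W(s_r))$, with $x\in V$,
$\Gamma\in\cF_0$, $\psi$ Lipschitz and $s_j/T$ dyadic. The claim then follows
from
\[
\bE\Big|\sqrt h\sum_{j\le i}q(g_j)-\pi_kW(t_i)\Big|^2=t_i\eta^2 .
\]

\emph{Step 2: the integrand of $\bE[M(T)|\cA]$.} Let $1,\phi_1,\dots,\phi_L$ be an
orthonormal basis, for the Gaussian measure, of the space of functions of $q$. By
It\^o's representation theorem,
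\[
\phi_l(g_i)=\int_{I_i}\langle z_l,dW\rangle,\qquad \bE\int_{I_i}|z_l|^2ds=1,
\]
where $z_l$ is predictable, takes values in $\R^k$, and on $I_i$ is independent
of $\cF_{t_{i-1}}$. Write $x\otimes z$ for the operator $\langle z,\cdot\rangle x$,
whose $\gamma$-norm is $|x||z|$. For any $C\in\cH$ define
\[
x_{i,l}=\bE\Big[\int_{I_i}C(r)z_l(r)\,dr\,\Big|\,\cA_{i-1}\Big],\qquad
(\cT C)(s)=\sum_{l=1}^Lx_{i,l}\otimes z_l(s)\quad(s\in I_i).
\]
Only Bochner integrals occur here. Each $x_{i,l}$ takes finitely many values, so
$\cT C$ has range in a finite-dimensional subspace. The conditional
Cauchy--Schwarz inequality gives $\bE|x_{i,l}|^2\le\bE\int_{I_i}\|C\|_\gamma^2\,ds$.
Therefore
\begin{equation}\label{eq:TL}
\|\cT C\|_\cH\le L\|C\|_\cH\qquad\text{for every }n.
\end{equation}

For the given $C$ and $x^*\in E^*$, let $m_i=\langle M(t_i)-M(t_{i-1}),x^*\rangle$.
Then $\bE[m_i|\cA_{i-1}]=0$ and, by the It\^o isometry,
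$\bE[m_i\phi_l(g_i)|\cA_{i-1}]=\langle x_{i,l},x^*\rangle$. Hence
$\bE[m_i|\cA]=\sum_l\langle x_{i,l},x^*\rangle\phi_l(g_i)$. Summing over $i$,
\begin{equation}\label{eq:TM}
\int_0^T\cT C\,dW=\bE[M(T)|\cA].
\end{equation}

\emph{Step 3: step processes.} Let $C'\in\cH$ be equal on each $I_i$ to an
$\cF_{t_{i-1}}$-measurable variable, and let $\widehat C'(s)=\bE[C'(s)|\cA]$. Put
$v_l=\bE[g\phi_l(g)]$. Then $q=\sum_lv_l\phi_l$ and
$\bE\int_{I_i}z_l\,ds=\sqrt h\,v_l$. It follows that $\cT C'=\widehat C'\Theta$,
where $\Theta=\sqrt h\sum_lv_l\otimes z_l$. Moreover
\[
\int_{I_i}(\Theta-\pi_k)\,dW=\sqrt h\,(q(g_i)-g_i),\qquad\text{so}\qquad
\bE\int_{I_i}\|\Theta-\pi_k\|_{HS}^2\,ds=h\eta^2 .
\]
By independence and the ideal property of the $\gamma$-norm,
\begin{equation}\label{eq:Tstep}
\|\cT C'-\widehat C'\pi_k\|_\cH\le\eta\|C'\|_\cH,\qquad
\|\cT C'\|_\cH\le(1+\eta)\|C'\|_\cH .
\end{equation}

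\emph{Step 4: choice of the parameters.} Adapted dyadic step processes are dense
in $\cH$. Given $\eps>0$, choose one, $C'$, with $\|C-C'\|_\cH\le\eps$. By Step 1
and \eqref{eq:Tstep} we can fix $\cA_0$, $k$ and $q$, with $\eta\le1$, so that for
all large $n$
\[
\|\bE[M(T)|\cA]-M(T)\|_2\le\eps,\qquad\|\cT C'-C'\|_\cH\le\eps .
\]
This fixes $L$. Now choose a second dyadic step process $C''$ with
$\|C-C''\|_\cH\le\eps/(L+1)$. For large $n$, \eqref{eq:TL} and \eqref{eq:Tstep}
give
\[
\|\cT C-C\|_\cH\le L\|C-C''\|_\cH+2\|C''-C'\|_\cH+\|\cT C'-C'\|_\cH+\|C'-C\|_\cH
\le7\eps .
\]
In view of \eqref{eq:TM}, $\cT C$ is the required approximation.

\emph{Step 5: the approximation property.} This case is routine. Write a function
$f\in L^2(\mu;E)$ as $\sum_jf_j$, with $f_j$ simple and
$\sum2^j\|f_j\|_2<\infty$. The vectors $2^{-j}x/|x|$, with $x$ a nonzero value of
$f_j$, form a relatively compact set. If a finite rank operator $P$ is within
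$\eps$ of the identity on this set, then $\|Pf-f\|_2\le\eps\sum2^j\|f_j\|_2$.
Apply this simultaneously to $M(T)$ and to $\sum_j\gamma_jCe_j$, with the
$\gamma_j$ on an auxiliary probability space, and note that $\int PC\,dW=PM$.
\end{proof}

We deduce the case $A=0$. The passage to the limit is the usual one, as in
\cite{BNVW}.

\begin{proposition}\label{prop:plain}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Let $M=\int_0^\cdot C\,dW$,
$Y=X^0+\int_0^\cdot B\,ds+M$ and $f\in C^2(E)$. Then
\[
f(Y(t))=f(X^0)+\int_0^t\Big(\langle B,Df(Y)\rangle+\tfrac12\Tr_CD^2f(Y)\Big)ds
+\int_0^t\langle C^*Df(Y),dW\rangle .
\]
\end{proposition}

\begin{proof}
In case (c) this statement is \cite[Proposition 2.1 and Theorem 2.4]{BNVW}.

In case (a), let $\beta$ be the generating Wiener process. By martingale
representation, $dW=K\,d\beta$ with $K$ predictable and $KK^*=I$. Replacing
$(C,W)$ by $(CK,\beta)$ changes neither $M$ nor any term of the formula. So in
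cases (a) and (b) we may assume the hypothesis of
Proposition~\ref{prop:approx}. By stopping, we may also assume that $M$ is
bounded and $C\in\cH$.

Take $C_n$ from that proposition, and Borel maps $p_n:E\to E$ with finite range
such that $p_nx\to x$ and $|p_nx|\le2|x|$. The formula holds for the
finite-dimensional process $Y_n=p_nX^0+\int p_nB\,ds+\int C_n\,dW$. Along a
subsequence, almost surely, $Y_n\to Y$ uniformly, $p_nB\to B$ in $L^1(0,T;E)$ and
$C_n\to C$ in $L^2(0,T;\gamma(U,E))$. As $Y$ has compact range, $Df(Y_n)\to Df(Y)$
and $D^2f(Y_n)\to D^2f(Y)$ uniformly. By \eqref{eq:trace} the Lebesgue integrals
converge a.s. The stochastic integrands converge a.s.\ in $L^2(0,T;U)$, so their
integrals converge in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:flow}
F(s+h,e^{hA}x)-F(s,x)=\int_0^hG(s+\rho,e^{\rho A}x)\,d\rho,\qquad x\in\tE .
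\end{equation}
By density and continuity we may take $x\in D(\widetilde A)$. Let
$x_\rho=e^{\rho A}x$. The function $F(\cdot,x_\rho)$ is $C^1$, because it is
absolutely continuous and its derivative agrees a.e.\ with a continuous function.
Split the increment of $\rho\mapsto F(s+\rho,x_\rho)$ into a space increment and
a time increment. By continuity of $DF$, its right derivative is
$\langle Ax_\rho,DF\rangle+\partial_tF=G$, evaluated at $(s+\rho,x_\rho)$. This
gives \eqref{eq:flow}.

Fix $t>0$. For $h>0$ and $\theta\in(0,1)$ consider the partition $t_0=0$,
$t_i=((i-1+\theta)h)\wedge t$ for $i\ge1$. Put $\rho(s)=t_{i+1}-s$ on
$[t_i,t_{i+1})$, and
\begin{align*}
a(s,\rho)&=\langle e^{\rho A}B(s),DF(s+\rho,e^{\rho A}X(s))\rangle
+\tfrac12\Tr_{e^{\rho A}C(s)}D^2F(s+\rho,e^{\rho A}X(s)),\\
c(s,\rho)&=(e^{\rho A}C(s))^*DF(s+\rho,e^{\rho A}X(s)).
\end{align*}
As in the mild It\^o formula of \cite{DJR}, apply Proposition~\ref{prop:plain} to
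the function $F(t_{i+1},\cdot)$ and the process $Y^{t_{i+1}}$ on $[t_i,t_{i+1}]$.
Summing over $i$ we get, almost surely,
\begin{equation}\label{eq:sum}
F(t,X(t))-F(0,X^0)=R(h,\theta)+\int_0^ta(s,\rho(s))\,ds
+\int_0^t\langle c(s,\rho(s)),dW(s)\rangle,
\end{equation}
where
\[
R(h,\theta)=\sum_{i\ge0}\Big(F\big(t_{i+1},e^{(t_{i+1}-t_i)A}X(t_i)\big)
-F(t_i,X(t_i))\Big).
\]
The functions $a$ and $c$ are continuous in $\rho$, and (III) dominates $|a|$ and
$|c|^2$ for small $\rho$. Hence, as $h\to0$ and for any deterministic choice of
$\theta=\theta_h$, the two integrals in \eqref{eq:sum} converge in probability to
the corresponding ones in \eqref{eq:ito}.

Since $X$ may be discontinuous, we treat $R$ by the classical device of averaging
over the shift $\theta$. For $f\in L^1(0,t)$ let
$S(f)=\sum_{i\ge1}(t_{i+1}-t_i)f(t_i)$. Then
$\int_0^1|S(f)|\,d\theta\le\|f\|_{L^1}$. By density of continuous functions,
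$S(f)\to\int_0^tf\,ds$ in $L^1(d\theta)$ as $h\to0$. Fix a sample point at which
(II) and (III) hold, and put
\[
f(s)=G(s,X(s)),\qquad
w_h(s)=\sup_{0\le\rho\le h\wedge(T-s)}|G(s+\rho,e^{\rho A}X(s))-f(s)| .
\]
By (I), (III) and dominated convergence, $w_h\to0$ in $L^1(0,t)$. The term $i=0$
of $R$ tends to $0$ uniformly in $\theta$. For a.e.\ $\theta$, identity
\eqref{eq:flow} applies to all the other nonzero terms, and their sum differs
from $S(f)$ by at most $S(w_h)$. Thus $R(h,\cdot)\to\int_0^tf\,ds$ in
$L^1(d\theta)$ almost surely, and consequently
\[
\int_0^1\bE\Big[1\wedge\Big|R(h,\theta)-\int_0^tG(s,X(s))\,ds\Big|\Big]d\theta\to0 .
\]
So there are deterministic $\theta_h$ for which
$R(h,\theta_h)\to\int_0^tG(s,X(s))\,ds$ in probability. Letting $h\to0$ in
\eqref{eq:sum} proves \eqref{eq:ito}.
\end{proof}

\begin{remark}\label{rem:FRZ}
Theorem~\ref{thm:main} contains the two abstract theorems of
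\cite[Sections 2 and 3]{FRZ}. A noise with nuclear covariance $Q$ corresponds to
the integrand $CQ^{1/2}$, and $\|CQ^{1/2}\|_\gamma^2\le\|C\|^2\Tr Q$. Absolute
continuity of $F(\cdot,x)$ is implicit in the proof given there, and it is
needed, as the Cantor function of $t$ shows. The Hilbert space theorem is then a
special case of (b).

In the Banach space theorem, $E$ is embedded in a Hilbert space $H$, and $\tE$ is
closed in $E$ and dense in $H$. There are bounded operators
$\mathcal J_n:H\to E$ which preserve $\tE$ and tend strongly to the identity of
$E$. It follows that $\mathcal J_nH\subset\tE$, so $E=\tE$. Since the
$\mathcal J_n$ factor through a Hilbert space, $E$ has the approximation property.
Finally, $Y^t$ is continuous in $H$ and at rational times stays in a compact
subset of $E$, so it is continuous in $E$. Testing against
$x^*\circ\mathcal J_n$ and letting $n\to\infty$ gives \eqref{eq:Y} in $E$. Thus
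(b) applies again.
\end{remark}

\section{Counterexamples}\label{sec:counter}

\subsection{The assumption on the space or on the filtration}

We do not claim that (a)--(c) exhaust the cases in which the formula holds. They
cannot, however, simply be removed.

\begin{theorem}\label{thm:counter}
There exist a separable reflexive Banach space $E$, a bounded symmetric bilinear
form $b$ on $E$, a filtration with a real Brownian motion $W$, and a predictable
process $C$ in $E$ with $\bE\int_0^1|C|^2ds<\infty$, such that
$M=\int_0^\cdot C\,dW$ exists, is bounded, and satisfies
\[
b(M,C)=b(C,C)=0\quad ds\otimes d\bP\text{-a.e.},\qquad
b(M(1),M(1))=1\quad\text{a.s.}
\]
Hence for $A=0$ and $F(x)=b(x,x)$ conditions {\rm(I)--(III)} hold and
\eqref{eq:ito} is false.
\end{theorem}

By Theorem~\ref{thm:main}, the space must lack the approximation property and the
filtration cannot be Brownian. The construction draws on the telescoping of
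traces used by Enflo \cite{Enflo} and Davie \cite{Davie}, and on Tsirelson's
equations without strong solutions and non-Brownian filtrations
\cite{Ts75,Ts97}. The directions in which $M$ moves encode its past by nearly
orthogonal vectors, in the spirit of tree codes \cite{Schulman}. The only result
we need to quote is concentration on $SO(m)$ \cite{GM,Meckes}: there is an
absolute constant $c_0>0$ such that, under Haar measure,
$\bP(f>\bE f+r)\le2e^{-c_0mr^2}$ for every $f$ which is $1$-Lipschitz for the
Hilbert--Schmidt norm.

Throughout this subsection $\delta_n=2^{-n}$ and $m_n=2^{6n}$.

\begin{lemma}\label{lem:bases}
There is $c>0$ such that, for all large $n$, the group $SO(m_n)$ contains a set
$\mathcal O_n$ of at least $\exp(c2^{8n})$ matrices with
\begin{equation}\label{eq:bases}
\sum_{a,a'}\big(|(O^{\mathsf T}O')_{aa'}|-\delta_n\big)_+\le\delta_nm_n
\qquad\text{for distinct }O,O'\in\mathcal O_n .
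\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$. The function
$f(O)=(\sum_{a,a'}(|O_{aa'}|-\delta)_+^2)^{1/2}$ is the distance from a cube, so it
is $1$-Lipschitz. From $(|x|-\delta)_+\le x^2/(4\delta)$ and
$\bE O_{11}^4\le3/m^2$ we get $\bE f\le1/(2\delta)$. Hence
$\bP(f>1/\delta)\le p:=2\exp(-c_02^{8n}/4)$. At most $m/\delta^2$ entries of $O$
exceed $\delta$ in modulus. So, by Cauchy--Schwarz, $f(O)\le1/\delta$ implies
$\sum(|O_{aa'}|-\delta)_+\le\sqrt m/\delta^2=\delta m$. Among
$\lfloor p^{-1/2}\rfloor$ independent Haar matrices, all pairs therefore satisfy
\eqref{eq:bases} with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: configurations.} Let $\Delta_n$ be the set of the $2^{n-1}$ odd
multiples of $2^{-n}$ in $(0,1)$, called the points of generation $n$. Only
generations $n\ge n_0$ are used, with $n_0$ large. Let $\Sigma_n$ be a partition
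of the unit sphere of $\R^{m_n}$ into at most $(5/\delta_n)^{m_n}$ cells of
diameter at most $\delta_n$.

A \emph{history} at $d\in\Delta_n$ is a family $u$ which assigns a cell of
$\Sigma_l$ to each $d'\in\Delta_l$ with $d'<d$ and $n_0\le l\le n+1$. We write
$\bar u$ for $u$ with the entries of generation $n+1$ deleted. The logarithm of
the number of histories at $d$ is at most
\[
2^{n+1}m_{n+1}\log(5/\delta_{n+1})=O(n2^{7n}).
\]
By Lemma~\ref{lem:bases} we can fix $n_0$ so that, for every $n\ge n_0$ and
$d\in\Delta_n$, there is an injective map $u\mapsto O_{d,u}\in\mathcal O_n$.

A \emph{configuration} is a family $\xi=(\eps_d,\sigma_d)_d$ with
$\eps_d=(\eps_{d,a})_a\in\{-1,1\}^{m_n}$ and $\sigma_d\in\Sigma_n$ for
$d\in\Delta_n$. Its cells determine a history $u_d$ at each $d$. Configurations
form a compact metrizable product space. Let $\Xi$ be the closed subset on which
\begin{equation}\label{eq:config}
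g_d:=m_n^{-1/2}O_{d,u_d}\,\eps_d\in\sigma_d
\qquad\text{for all }n\ge n_0,\ d\in\Delta_n .
\end{equation}
For $\xi,\xi'\in\Xi$, let $\tau_n=\tau_n(\xi,\xi')$ be the smallest $d$ of
generation at most $n$ with $\sigma_d\ne\sigma_d'$, and $\tau_n=1$ if there is
none. The sequence $\tau_n$ decreases to a limit $\tau_\infty$.

\emph{Step 2: the filtration.} Let $I_d\subset[0,1]$ be the complementary
interval of the Cantor set on which the Cantor function equals $d$. These
intervals are ordered like their indices. For $d\in\Delta_n$, divide $I_d$ into
$m_n$ equal intervals $I_{d,a}$.

Take a Brownian motion $W$ and let $\eps_{d,a}$ be the sign of its increment over
$I_{d,a}$. Given $N$, fix the cells of generation greater than $N$
deterministically. Define the finitely many other cells by \eqref{eq:config}, in
increasing order of $d$. Call the result $\xi^N$. The laws of $(W,\xi^N)$ are
tight; let $(W,\xi)$ be distributed according to a limit point.

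Each condition in \eqref{eq:config} involves finitely many discrete coordinates,
so $\xi\in\Xi$ a.s. The product of $\eps_{d,a}$ and the increment of $W$ over
$I_{d,a}$ remains nonnegative, so $\eps_{d,a}$ is still its sign. For each $t$,
the increments of $W$ after $t$ are independent of
\[
\sigma\big(W(s),\ s\le t;\ (\eps_d,\sigma_d),\ \sup I_d\le t\big),
\]
because this is true for every $N$ and independence passes to weak limits. Let
$\bF$ be the usual augmentation of this filtration. Then $W$ is an
$\bF$-Brownian motion and $u_d$ is $\cF_{\inf I_d}$-measurable.

We claim that
\begin{equation}\label{eq:tau}
\tau_\infty(\xi,\xi')=0\quad\text{a.s., for each fixed }\xi'\in\Xi .
\end{equation}
Indeed, take $d=2^{-n}$. The signs $\eps_d$ are uniform and independent of $u_d$,
so $\bE\langle g_d,g_d'\rangle^2=1/m_n$. If $\sigma_d=\sigma_d'$ then
$\langle g_d,g_d'\rangle\ge1/2$. Hence $\bP(\tau_n>2^{-n})\le4/m_n$.

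\emph{Step 3: a telescoping estimate.} Let $V_n$ be the finite set of triples
$v=(d,u,a)$, with $d\in\Delta_n$, $u$ a history at $d$ and $1\le a\le m_n$. We
identify the elements of a finite set with the basis vectors of the real vector
space it indexes. Let $\chi_n$ be the truncation of real numbers to
$[-\delta_n,\delta_n]$. Define a symmetric bilinear form on $\R^{V_n}$ by
\[
\kappa_n\big((d,u,a),(d',u',a')\big)=
\begin{cases}
\chi_n\big((O_{d,u}^{\mathsf T}O_{d,u'})_{aa'}\big)
&\text{if }d=d',\ \bar u=\bar u',\ u\ne u',\\
0&\text{otherwise.}
\end{cases}
\]
For $\xi\in\Xi$ put
\[
\mu_n(\xi)=\alpha_n\sum_{d\in\Delta_n}\sum_{a=1}^{m_n}\eps_{d,a}\,(d,u_d,a)
\in\R^{V_n},\qquad \alpha_n=(2^{n-1}m_n)^{-1/2}.
\]
A row of an orthogonal $m\times m$ matrix has $\ell^1$ norm at most $\sqrt m$.
Thus, for $v,v'\in V_n$,
\begin{equation}\label{eq:k1}
|\kappa_n(v,v')|\le2^{-n},\qquad
|\kappa_n(v,\mu_n(\xi))|\le\alpha_n\sqrt{m_n}=2^{(1-n)/2}.
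\end{equation}
The essential point is that, for \emph{all} $\xi,\xi'\in\Xi$,
\begin{equation}\label{eq:k2}
\big|\kappa_n(\mu_n(\xi),\mu_n(\xi'))-(\tau_n-\tau_{n+1})\big|\le8\cdot2^{-n}.
\end{equation}
To see this, note that for $d\in\Delta_n$ the conditions $\bar u_d=\bar u_d'$ and
$u_d\ne u_d'$ say exactly that $\tau_{n+1}<d\le\tau_n$. By \eqref{eq:bases},
removing the truncation changes $\kappa_n(\mu_n(\xi),\mu_n(\xi'))$ by at most
$\delta_n$, and turns it into
\[
2^{1-n}\sum_{d\in\Delta_n,\ \tau_{n+1}<d\le\tau_n}\langle g_d,g_d'\rangle .
\]
If $d<\tau_n$, the unit vectors $g_d$ and $g_d'$ lie in the same cell by
\eqref{eq:config}, so $1-\delta_n\le\langle g_d,g_d'\rangle\le1$. The term
$d=\tau_n$, if present, differs from $1$ by at most $2$. The number of terms
differs from $2^{n-1}(\tau_n-\tau_{n+1})$ by at most $1$. The total error is at
most $2\delta_n+3\cdot2^{1-n}$, which is \eqref{eq:k2}.

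\emph{Step 4: the space.} Let $\xi|_n$ be the restriction of $\xi$ to the
generations at most $n+1$. Let $S_n$ be the disjoint union of $V_n$ and the
finite set $\{\xi|_n:\xi\in\Xi\}$. Define a symmetric bilinear form on
$\R^{S_n}$ by
\begin{gather*}
b_n(v,v')=\kappa_n(v,v'),\qquad b_n(v,\xi|_n)=\kappa_n(v,\mu_n(\xi)),\\
b_n(\xi|_n,\xi'|_n)=\kappa_n(\mu_n(\xi),\mu_n(\xi'))+\tau_{n+1}-1_{\{n>n_0\}}\tau_n .
\end{gather*}
The right-hand sides depend only on the indicated restrictions. By \eqref{eq:k1}
and \eqref{eq:k2}, all entries of $b_n$ are at most $K2^{-n/2}$ in modulus, with
$K$ independent of $n$.

Let $Z$ be the space of sequences $z_n\in\R^{S_n}$ with
$|z|^2=\sum_n2^{-n/2}|z_n|_{\ell^1}^2<\infty$. It is an $\ell^2$-sum of
finite-dimensional spaces, hence separable and reflexive. The form
$b(z,z')=\sum_nb_n(z_n,z_n')$ has norm at most $K$. Regard $v\in V_n$ and
$\mu_n(\xi)$ as elements of the $n$-th component of $Z$, and put
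$x_\xi=(\xi|_n)_n\in Z$. The map $\xi\mapsto x_\xi$ is bounded and continuous. By
telescoping,
\begin{equation}\label{eq:tele}
b(x_\xi,v)=\sum_nb(\mu_n(\xi),v),\qquad
b(x_\xi,x_{\xi'})=\sum_nb(\mu_n(\xi),x_{\xi'})+\tau_\infty(\xi,\xi').
\end{equation}
Let $Z_0$ be the closed span of all the vectors $v$ and $x_\xi$, and set
\[
E=Z_0/\{z\in Z_0:\ b(z,z')=0\text{ for all }z'\in Z_0\}.
\]
This space is separable and reflexive, and $b$ passes to it. We keep the same
names for the classes of the vectors. The functionals $b(\cdot,v)$ and
$b(\cdot,x_{\xi'})$ separate the points of $E$. By reflexivity their span is norm
dense in $E^*$.

\emph{Step 5: the martingale.} From now on $\xi$ is the random configuration of
Step 2. Write $\eps_{d,a}=\int_{I_{d,a}}\zeta\,dW$, with $\zeta$ predictable and
$\bE\int_{I_{d,a}}\zeta^2ds=1$. Define
\[
C(s)=\alpha_n\,\zeta(s)\,(d,u_d,a)\in E\qquad\text{for }s\in I_{d,a},\ d\in\Delta_n,
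\]
and $C=0$ elsewhere. Then $C$ is predictable and
$\bE\int_0^1|C|^2ds\le\sum_n2^{-n/2}$. Its stochastic integral over the intervals
of generation $n$ is $\mu_n(\xi)$. By \eqref{eq:tele} and \eqref{eq:tau},
\begin{equation}\label{eq:weak}
\langle x_\xi,x^*\rangle=\int_0^1\langle C,x^*\rangle\,dW\quad\text{a.s.}
\end{equation}
for each $x^*=b(\cdot,v)$ and each $x^*=b(\cdot,x_{\xi'})$. Both sides are bounded
linear maps from $E^*$ to $L^2(\Omega)$, so \eqref{eq:weak} holds for all
$x^*\in E^*$.

Let $M(t)=\bE[x_\xi|\cF_t]$. This bounded martingale has a c\`adl\`ag version, as
one sees by approximating $x_\xi$ by simple variables and using Doob's
inequality. By \eqref{eq:weak},
$\langle M,x^*\rangle=\int_0^\cdot\langle C,x^*\rangle\,dW$. Testing with a
countable separating family shows that $M$ has no jumps. Hence
$M=\int_0^\cdot C\,dW$.

Finally, $\kappa_n$ vanishes on any two triples $(d,u_d,a)$, $(d',u_{d'},a')$
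coming from the same configuration. This gives $b(C,C)=0$. It gives
$b(x_\xi,(d,u_d,a))=0$, and conditioning on $\cF_s$ for $s\in I_{d,a}$ yields
$b(M(s),C(s))=0$. It also gives $b(\mu_n(\xi),x_\xi)=0$, so that by
\eqref{eq:tele}
\[
b(M(1),M(1))=b(x_\xi,x_\xi)=\tau_\infty(\xi,\xi)=1 . \qedhere
\]
\end{proof}

\subsection{The assumption on the trajectories}

For functions that are bounded on bounded sets of a Hilbert space, the condition
supplied by Theorem~\ref{thm:main} is exact.

\begin{proposition}\label{prop:bounded}
Let $E=\tE$ be a Hilbert space and $X$ a mild It\^o process. Formula
\eqref{eq:ito} is meaningful and true for every compensated pair with $G$, $DF$,
$D^2F$ bounded on bounded sets if and only if $\esssup_{s\le T}|X(s)|<\infty$ a.s.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. Suppose that $X$ is essentially
unbounded with probability $p>0$. For $h\le1$ let
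$N_h(x)=h^{-1}\int_0^h|e^{\rho A}x|^2d\rho$. These quadratic forms are uniformly
bounded, $N_h(x)\to|x|^2$ as $h\to0$, and
\[
\langle Ax,DN_h(x)\rangle=h^{-1}\big(|e^{hA}x|^2-|x|^2\big),\qquad x\in D(A).
\]
By Fatou's lemma there are $h_n$ with
$\bP(\esssup_sN_{h_n}(X(s))>2n)\ge p/2$. Take a smooth $\chi\ge0$ with $\chi=0$ on
$[0,1]$ and $\chi=1$ on $[2,\infty)$, and put $F(x)=\sum_nn\,\chi(N_{h_n}(x)/n)$.
Only finitely many terms are nonzero on any bounded set, so $F$ belongs to a
compensated pair of the required kind. With probability at least $p/2$, $F(X)$ is
essentially unbounded. But \eqref{eq:ito} and Fubini's theorem would make it
equal a.e.\ to a continuous process.
\end{proof}

By \cite[Theorem 1.2]{VvW}, there are an analytic semigroup on a Hilbert space
and a predictable integrand in $L^\infty(\Omega;L^2(0,1;E))$ whose stochastic
convolution $X$ satisfies $\bP(\sup_{t\in[0,1]\cap\mathbb Q}|X(t)|=\infty)>0$. This
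$X$ is mean square continuous, so $|X(t)|\le\esssup|X|$ a.s.\ for each $t$.
Proposition~\ref{prop:bounded} then shows that (III) cannot be dropped. Nor can
it be replaced, in the generality of Theorem~\ref{thm:main}, by the existence of
the integrals in \eqref{eq:ito}.

\begin{example}
Let $E=H^{3/4}(\R/\mathbb Z)$, let $e^{tA}x=x(\cdot+t)$, and let
$\tE=D(A)=H^{7/4}(\R/\mathbb Z)$. The functions $F(x)=x(0)$ and $G(x)=x'(0)$ form
a compensated pair. Take a smooth $1$-periodic $\Psi$ with $\Psi'=-1$ on
$[0,1/2]$, and put
\[
\psi_k=\lambda_k^{-1}\Psi(\lambda_k\,\cdot),\qquad p_1=1,\qquad
p_{k+1}(t)=p_k(t)\big(1+\Psi'(\lambda_kt)\big).
\]
Since $|\psi_k|_E=O(\lambda_k^{-1/4})$, we can choose the integers $\lambda_k$
successively so large that $\|p_k\|_{C^1}(|\psi_k|_E+\|\psi_k\|_\infty)\le4^{-k}$,
and that the measure of $\{p_{k+1}\ne0\}$ in $[0,1]$ is at most $3/4$ of that of
$\{p_k\ne0\}$. Then $X(t)=\sum_kp_k(t)e^{tA}\psi_k$ is the mild solution with
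$C=0$ and the continuous drift $B(t)=\sum_kp_k'(t)e^{tA}\psi_k$. For a.e.\ $t$ we
have $p_k(t)=0$ for large $k$. For such $t$, $X(t)\in\tE$ and
$G(X(t))=\sum_k(p_{k+1}-p_k)(t)=-1$. But $X(1)=X(0)$ and
$|\langle B,DF\rangle|\le1/3$, so \eqref{eq:ito} fails at $t=1$.
\end{example}

\section{Application to path-dependent functionals}\label{sec:path}

Let $E=\tE=C([-T,0];\R^N)$ and $(e^{tA}x)(r)=x((r+t)\wedge0)$. Thus $Ax=x'$ on the
$C^1$ functions with $x'(0)=0$. Let $dy=a\,dt+c\,dW$ be an It\^o process in
$\R^N$, and let $X(t)(r)=y((t+r)\vee0)$ be its window. The noise acts on $X$ in
the direction $1_{\{0\}}$, which is not in $E$. We approximate this direction by
$\varphi_n(r)=e^{nr}$ and set, for $v,w\in\R^N$,
\[
\nabla F(t,x)\cdot v=\lim_n\langle\varphi_nv,DF(t,x)\rangle,\qquad
\nabla^2F(t,x)(v,w)=\lim_nD^2F(t,x)(\varphi_nv,\varphi_nw).
\]
Both limits exist. Indeed $\varphi_nv$ is weakly Cauchy, and every bounded
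operator from a $C(K)$ space to its dual is weakly compact and maps weakly Cauchy
sequences to norm convergent ones \cite{Gro}.

\begin{corollary}
For every compensated pair $(F,G)$,
\[
F(t,X(t))=F(0,X(0))+\int_0^t\Big(G+\tfrac12\Tr_{c(s)}\nabla^2F\Big)(s,X(s))\,ds
+\int_0^t\nabla F(s,X(s))\cdot dy(s).
\]
\end{corollary}

\begin{proof}
Let $J_n=n\int_0^\infty e^{-n\rho}e^{\rho A}d\rho$. The stochastic Fubini theorem
gives
\[
J_nX(t)(r)=y(0)+\int_0^te^{n((r+t-s)\wedge0)}\,dy(s),
\]
and the same identity integrated against any finite measure in $r$. So $J_nX$ is
a continuous mild It\^o process with coefficients $\varphi_na$ and $\varphi_nc$.
Apply Theorem~\ref{thm:main}(b) to it. Since $X$ has compact range, $J_nX\to X$
uniformly. Since $\|\varphi_n\|_\infty=1$, dominated convergence gives the result.
\end{proof}

Formulae of this type are known \cite{Ahn,CF,Ros}; the point here is that this
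one follows from the abstract theorem.

\begin{remark}
The derivatives above depend only on the values of $F$ on continuous paths. In
\cite[Section 5.4]{FRZ}, $F$ is defined on pairs $(x_1,x_2)$, with $x_1$ the
present value and $x_2$ the past, and is differentiated in $x_1$. That
formulation needs an additional compatibility condition. Indeed
$F=t|x_1-x_2(0-)|^2$ vanishes on continuous paths, together with $DF$ and $G$,
but its second derivative in $x_1$ does not.
\end{remark}

\section{Application to Kolmogorov equations}\label{sec:kolm}

Let $E=\tE$ be any separable Banach space, and let $B:[0,T]\times E\to E$ and
$C:[0,T]\times E\to\gamma(U,E)$ be continuous. Consider
\begin{equation}\label{eq:kolm}
\frac{\partial V}{\partial t}+\langle Ax+B(t,x),DV\rangle
+\tfrac12\Tr_{C(t,x)}D^2V=0,\qquad V(T,\cdot)=\Phi .
\end{equation}
We call $V$ a classical solution if $V$, $DV$, $D^2V$ are continuous and, for each
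$x\in D(A)$, the function $V(\cdot,x)$ is absolutely continuous and satisfies
\eqref{eq:kolm} for a.e.\ $t$.

\begin{corollary}
Suppose that for every $(t,x)$ the equation
$dX=(AX+B(s,X))\,ds+C(s,X)\,dW$, $X(t)=x$, has a continuous mild solution
$X^{t,x}$ adapted to $W$. Then \eqref{eq:kolm} has at most one bounded classical
solution, given by $V(t,x)=\bE\,\Phi(X^{t,x}(T))$. Under {\rm(b)} or {\rm(c)},
the solutions $X^{t,x}$ may live on arbitrary filtered spaces.
\end{corollary}

\begin{proof}
With $G=-\langle B,DV\rangle-\frac12\Tr_CD^2V$, the pair $(V,G)$ is compensated.
By Theorem~\ref{thm:main} on $[t,T]$, the process $V(s,X^{t,x}(s))$ is a bounded
local martingale. Its mean is therefore constant.
\end{proof}

\end{document}
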